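# Refracted and reflected gKdV solitons on the whole line: scattering vs. breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the solution of $u_t+(u_{xx}-\lambda u+a(\varepsilon x)u^m)_x=0$, $0<\lambda<1$, that is a pure soliton as $t\to-\infty$. For increasing $a$, Muñoz proved that the soliton is refracted or reflected, up to a small remainder that vanishes on a moving half-line. We remove the monotonicity assumption for $m=2,3,4$, and for $m=3,4$ we describe the remainder on the whole line. It converges exponentially in $H^1(\mathbb R)$ to a solution of the constant coefficient equation, whose profile is explicit as $\varepsilon\to0$. For $m=4$ it scatters. For $m=3$ and Muñoz's media it contains no soliton, and it decays uniformly for $\lambda<\tilde\lambda$ and for $\lambda\ge\frac49$, where $\tilde\lambda\approx0.426$ is the reflection threshold. Between these values the reflected soliton can emit breathers, and their number is unbounded as $\lambda\downarrow\tilde\lambda$. The value $\frac49$ is optimal.

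## 1. Introduction and Main Results

We consider the generalized Korteweg–de Vries equation in a slowly varying medium,
$$u_t+(u_{xx}-\lambda u+a(\varepsilon x)u^m)_x=0,\qquad m=2,3,4,\quad 0<\lambda<1. \tag{1.1}$$
Let $Q$ be the positive even $H^1$ solution of $Q''-Q+Q^m=0$, and let $Q_c(x)=c^{1/(m-1)}Q(\sqrt c\,x)$. When $a\equiv1$, the soliton $Q_c$ travels with velocity $c-\lambda$. Our subject is the behavior as $t\to+\infty$ of the solution with
$$\lim_{t\to-\infty}\|u(t)-Q(\cdot-(1-\lambda)t)\|_{H^1}=0. \tag{1.2}$$
Formal theory [KN, KnN] predicts that the soliton leaves a long, low shelf behind it. Rigorous results for related perturbations of KdV can be found in [Ho, WH]. Problem (1.1)–(1.2) was studied by Muñoz in [Mu1, Mu2, Mu3].

### Setting and hypotheses on $a(\cdot)$

We assume that
$$a\in C^3(\mathbb R),\quad \inf a>0,\quad a(-\infty)=1,\quad |a^{(j)}(s)|\le Ke^{-\gamma|s|}\quad(j=1,2,3), \tag{H}$$
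and we write $a_+=a(+\infty)$. Muñoz requires in addition
$$a'>0,\qquad a_+=2,\qquad |(a^{1/m})'''|\le K(a^{1/m})'. \tag{M}$$

Set
$$\nu=\tfrac1{m-1},\quad \theta=\nu-\tfrac14,\quad \lambda_0=\tfrac{5-m}{m+3},\quad p=\tfrac4{m+3},\quad g(c)=c^{2\theta}(\lambda-\lambda_0c).$$
The function $g$ increases on $(0,\lambda)$ and then decreases to $-\infty$. Define
$$a_*(\lambda)=\Big(\frac{g(\lambda)}{\lambda-\lambda_0}\Big)^{1/(2\nu)}\ \text{ if }\lambda>\lambda_0,\qquad a_*(\lambda)=+\infty\ \text{ if }\lambda\le\lambda_0.$$
We call $\lambda$ *noncritical* in each of the following two cases.

* **Refraction:** $\sup a<a_*$. We set $\kappa=a_+^{-\nu}$ and let $c_\infty>\lambda$ solve $\kappa^2g(c_\infty)=\lambda-\lambda_0$.
* **Reflection:** $a$ takes the value $a_*$, and $a'(s_*)>0$ at the first point $s_*$ where it does. We set $\kappa=1$ and let $c_\infty<\lambda$ solve $g(c_\infty)=\lambda-\lambda_0$.

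Since $a_*'<0$ on $(\lambda_0,1)$, Sard's theorem shows that almost every $\lambda$ is noncritical. Under (M) the only exception is the root $\tilde\lambda$ of $a_*=2$.

### Description of the dynamics

The known results are as follows.

**Theorem 1.1** ([Mu1, Mu2, Mu3]). *Assume (H), (M) and $\lambda\ne\tilde\lambda$. For small $\varepsilon$, problem (1.1)–(1.2) has a unique solution. There are $c^+$ and $\rho(t)$ such that $w=u-\kappa Q_{c^+}(\cdot-\rho)$ satisfies, for large $t$,*
$$\|w(t)\|_{H^1}+|c^+-c_\infty|+|\rho'(t)-c_\infty+\lambda|\le K\varepsilon^{1/2},\qquad \|w(t)\|_{H^1}\ge K^{-1}\varepsilon^{1+\frac1{50}}.$$
*Moreover $\|w(t)\|_{H^1(x>\beta t)}\to0$ for suitable $\beta\in(-\lambda,c_\infty-\lambda)$.*

The half-line $x>\beta t$ misses the shelf, which moves with velocity close to $-\lambda$. Three questions are raised in those papers.

* Do uniqueness and stability hold when $a$ is not increasing [Mu1]?
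* Does the solution scatter modulo the soliton [Mu1]?
* Is it true, as expected in [Mu2, Mu3], that no small solitary wave is emitted when $m=3,4$?

### Main Results

From now on $a$ satisfies (H), $\lambda$ is noncritical, and $\varepsilon$ is small depending on $m,a,\lambda$. We put $T=\varepsilon^{-1-1/100}$.

**Theorem 1.2** (Refraction and reflection in a general medium). *Let $m=2,3,4$. Problem (1.1)–(1.2) has a unique solution $u\in C(\mathbb R,H^1)$. There are $c^+=c_\infty+O(\varepsilon)$ and $x^+\in\mathbb R$ such that*
$$w^+(t):=u(t)-\kappa Q_{c^+}(\cdot-(c^+-\lambda)t-x^+)$$
*satisfies $\|w^+(t)\|_{H^1}\le K\varepsilon^{1/2}$ for $t\ge T$. For each $\beta>-\lambda$ there is $\gamma>0$ such that, if $\varepsilon$ is small depending also on $\beta$,*
$$\|w^+(t)\|_{H^1(x>\beta t)}\le e^{-\gamma\varepsilon t},\qquad t\ge T.$$

To describe the shelf, let $(C,S)(\tau)$ solve the adiabatic system of [Mu1, Mu2],
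$$C'=pC\Big(C-\frac\lambda{\lambda_0}\Big)\frac{a'}a(S),\qquad S'=C-\lambda, \tag{1.3}$$
with $C\to1$ and $S-(1-\lambda)\tau\to0$ as $\tau\to-\infty$. The variable $X=S+\lambda\tau$ satisfies $X'=C>0$. We define
$$W(X)=-\frac{d}{dX}\Big(a(S)^{-\nu}\int_{\mathbb R}Q_C\Big). \tag{1.4}$$

**Theorem 1.3** (Asymptotics on the whole line). *Let $m=3,4$. There is a solution $v\in C([0,\infty),H^1\cap L^1)$ of*
$$v_t+(v_{xx}+v^m)_x=0 \tag{1.5}$$
*such that*
$$\|w^+(t)-v(t,\cdot+\lambda t)\|_{H^1(\mathbb R)\cap L^1(\mathbb R)}\le e^{-\gamma\varepsilon t},\qquad t\ge T.$$
*Moreover $v(T,x)=\varepsilon W_\varepsilon(\varepsilon x)$, where $W_\varepsilon\to W$ in $L^1\cap L^2$ as $\varepsilon\to0$.*

**Theorem 1.4** (Scattering, quartic case). *Let $m=4$. There is $v_+\in H^1$ such that*
$$\lim_{t\to+\infty}\big\|u(t)-\kappa Q_{c^+}(\cdot-(c^+-\lambda)t-x^+)-e^{t(\lambda\partial_x-\partial_x^3)}v_+\big\|_{H^1(\mathbb R)}=0.$$

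For $m=3$ the scaling $\varepsilon W(\varepsilon x)$ is that of (1.5), so the shelf is not a small perturbation. Its fate is decided by the Zakharov–Shabat function $\Delta[q](\zeta)$, $\operatorname{Im}\zeta\ge0$, which is recalled in Section 5. A *local limit* of $w^+$ means a weak $H^1$ limit of $w^+(t_n,\cdot+x_n)$ with $t_n\to+\infty$.

**Theorem 1.5** (Cubic case, general medium). *Let $m=3$ and $\Delta_0=\Delta[W/\sqrt2]$.*

1. *If $\Delta_0$ has no zero, then $\|w^+(t)\|_{L^\infty}\to0$.*
2. *If $\Delta_0$ has a nonreal zero, then $\liminf_{t\to+\infty}\|w^+(t)\|_{L^\infty}\ge\varepsilon/K$.*
3. *If $\Delta_0$ has no real zero, then every local limit of $w^+/\sqrt2$ is a reflectionless potential.*

For $\zeta=\xi+i\eta$ put $V(\zeta)=4(\eta^2-3\xi^2)$. When $\xi,\eta>0$, the *breathers* of parameter $\zeta$ are the functions
$$2\sqrt2\,\partial_x\arctan\Big(\frac\eta\xi\,\frac{\sin(2\xi x+x_1)}{\cosh(2\eta x+x_2)}\Big),\qquad x_1,x_2\in\mathbb R.$$
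Under (1.5) they travel with velocity $V(\zeta)$.

We say that $w^+$ *contains $N$ breathers* if there are $\zeta_1,\dots,\zeta_N$, with distinct velocities, that have the following property. For each $j$, every sequence $t_n\to+\infty$ has a subsequence along which $w^+(t_n,\cdot+(V(\zeta_j)-\lambda)t_n)$ converges locally uniformly to a breather of parameter $\zeta_j$.

**Theorem 1.6** (Cubic case, dispersion vs. breathers). *Let $m=3$ and assume (M), so that $\tilde\lambda\approx0.426$.*

1. *For every $\lambda\ne\tilde\lambda$, no local limit of $w^+$ is a soliton $\pm Q_c(\cdot-x_0)$.*
2. *If $\lambda<\tilde\lambda$ or $\lambda\ge\frac49$, then $\|w^+(t)\|_{L^\infty}\to0$.*
3. *For every medium and every $N$ there is $\delta>0$ such that $w^+$ contains $N$ breathers when $\tilde\lambda<\lambda<\tilde\lambda+\delta$.*
4. *For every $\lambda\in(\tilde\lambda,\frac49)$ and every $N$ there is a medium satisfying (H) and (M) for which $w^+$ contains $N$ breathers.*

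*Remark 1.1.* Theorems 1.4 and 1.6(1) confirm Muñoz's expectation about small solitons. In the cubic case, however, the remainder need not disperse. The breathers have height of order $\varepsilon$ and width of order $\varepsilon^{-1}$.

*Remark 1.2.* The normalization $a_+=2$ matters for $m=3$. If a soliton is refracted by a medium with $a_+>4$, then $\Delta_0(0)=\cos(\pi(1-a_+^{-1/2}))<0$. Hence $\Delta_0$ has an imaginary zero, and Theorem 1.5(2) applies.

*Remark 1.3.* We do not treat $\lambda=0$ or the critical values of $\lambda$. For $m=2$ we prove only Theorem 1.2.

**Main ideas in the proof.** We use the exponentially weighted spaces of Pego and Weinstein [PW], which were applied to large amplitude changes in [WH]. In these spaces the remainder is no larger than the force acting on the soliton. It therefore solves (1.1) with a small localized source, and its own energy controls it. No monotone mass is needed.

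The source creates the profile (1.4), which is the one suggested by the conservation of $\int u$ [KN, KnN]. The shelf then leaves the medium faster than nearby solutions of (1.5) can separate, and this produces $v$.

A reflected cubic soliton emits two lobes of opposite signs. Near $\tilde\lambda$ they are far apart and just large enough to create eigenvalues. The generation of breathers by sign-changing data was studied in [CGMPT].

**Notation.** The constants $K,\gamma>0$ do not depend on $\varepsilon$ and may change from line to line. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing, $a_\varepsilon=a(\varepsilon\cdot)$, and $\|f\|_{H^j_\alpha}=\|e^{\alpha x}f\|_{H^j}$, with $L^2_\alpha=H^0_\alpha$.

**Plan of this work.** Section 2 collects linear and energy estimates. Section 3 treats (1.3), and Section 4 the interaction. Section 5 concerns the mKdV equation. The theorems are proved in Section 6, and the proof of Proposition 5.1 is in Appendix A.

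## 2. Preliminaries

### 2.1. The Cauchy problem

Equation (1.1) is locally well posed in $H^1$ and $H^2$, and solutions continue while their norm stays bounded ([KPV2], [Mu1, Proposition 2.1]). This contraction argument does not use (M). The energy computations below are justified by regularizing the data and truncating the weights.

For $0<t\le1$ the Airy group maps $H^j_\alpha$ to $H^{j+1}_\alpha$ with norm at most $Kt^{-1/2}$. Leibniz's rule and Sobolev's inequality give
$$\|f^l\|_{H^j_\alpha}\le K\|f\|_{H^1}^{l-1}\|f\|_{H^j_\alpha}\quad(j\le3),\qquad \|fh\|_{H^1_\alpha}\le K\|f\|_{H^1}\|h\|_{H^1_\alpha}. \tag{2.1}$$
Duhamel's formula then gives the following two standard facts, which go back to Kato [Ka].

* An $H^1$ solution with $u(t_0)\in L^2_\alpha$ is continuous in $H^3_\alpha$ for $t>t_0$, and up to $t_0$ if $u(t_0)\in H^3_\alpha$. One has $\|u(t_0+1)\|_{H^3_\alpha}\le K\|u(t_0)\|_{L^2_\alpha}$, with $K$ depending on $\sup\|u\|_{H^1}$.
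* Distribution solutions in $L^\infty_{loc}(H^1\cap H^1_\alpha)$ are unique forward in time.

Solutions of (1.5) that are small in $H^1$ satisfy
$$\int_{t}^{t+1}\|v_x\|_{L^\infty}\le K\|v(t)\|_{H^1}. \tag{2.2}$$
Indeed, the local theory of [KPV1, KPV2] controls
$$\|v\|_{L^\infty_tH^1}+\|v_x\|_{L^4_tL^\infty_x}+\|v_{xx}\|_{L^\infty_xL^2_t}+\|v\|_{L^2_xL^\infty_t}$$
on unit intervals, since the $m$-th power of this norm bounds $\|(v^m)_x\|_{L^2_tH^1}$.

### 2.2. Spectral properties of the linear gKdV operator

Fix $0<c_{\min}<1<c_{\max}$ and $\alpha=\sqrt{c_{\min}}/10$. For $c\in[c_{\min},c_{\max}]$ let
$$\mathcal L_c=-\partial_y^2+c-mQ_c^{m-1},\quad \mathcal A_c=\partial_y\mathcal L_c,\quad \Lambda Q_c=\partial_cQ_c,\quad \Gamma_c(y)=\int_{-\infty}^y\Lambda Q_c.$$
Then $\mathcal L_cQ_c'=0$, $\mathcal L_c\Lambda Q_c=-Q_c$, $\mathcal A_c^*Q_c=0$ and $\mathcal A_c^*\Gamma_c=Q_c$. Also
$$\langle Q_c',Q_c\rangle=0,\qquad \langle\Lambda Q_c,Q_c\rangle=-\langle Q_c',\Gamma_c\rangle=\tfrac\theta c\|Q_c\|^2>0. \tag{2.3}$$
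Let $P_c$ be the projection of $L^2_\alpha$ onto $\{Q_c,\Gamma_c\}^\perp$ along $\operatorname{span}(Q_c',\Lambda Q_c)$.

**Theorem 2.1** ([PW, Theorem 4.2]). *For $m=2,3,4$ and $0<\alpha<\sqrt{c/3}$, the norm of $e^{t\mathcal A_c}P_c$ on $L^2_\alpha$ decays exponentially as $t\to+\infty$.*

The spectral hypothesis of [PW] is checked there for $m=2,3$. For $m=4$ it follows from Martel's Liouville theorem [Ma2]. The statement for all subcritical powers is [CM, Theorem 6.1].

The operator $e^{t\mathcal A_c}P_c$ is norm continuous in $c$, so the decay is uniform on $[c_{\min},c_{\max}]$. Together with short time smoothing, this gives $\sigma_0>0$ such that, for $j=0,1,2$,
$$\|e^{t\mathcal A_c}P_cf\|_{H^{j+1}_\alpha}\le Ke^{-2\sigma_0t}\min\big(\|f\|_{H^{j+1}_\alpha},\,t^{-1/2}\|f\|_{H^j_\alpha}\big). \tag{2.4}$$

**Lemma 2.2.** *There is $\delta_0>0$ with the following property. Suppose that $|c'|\le\delta_0$, $f\in C([t_0,t_1],H^3_\alpha)$, $P_{c(t)}f(t)=f(t)$, and*
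$$\|f_t-\mathcal A_{c(t)}f\|_{H^2_\alpha}\le\delta_0\|f\|_{H^3_\alpha}+h(t).$$
*Then*
$$\|f(t)\|_{H^3_\alpha}\le Ke^{-\sigma_0(t-t_0)}\|f(t_0)\|_{H^3_\alpha}+K\sup_{t_0\le t'\le t}e^{-\sigma_0(t-t')}h(t').$$

*Proof.* Let $n=\|f\|_{H^3_\alpha}$. Fix $t$ and use Duhamel's formula for the frozen operator $\mathcal A_{c(t)}$. The difference $\mathcal A_{c(t')}-\mathcal A_{c(t)}$ maps $H^3_\alpha$ to $H^2_\alpha$ with norm at most $K\delta_0(t-t')$. By (2.4),
$$n(t)\le Ke^{-2\sigma_0(t-t_0)}n(t_0)+K\int_{t_0}^t\frac{e^{-2\sigma_0(t-t')}}{\sqrt{t-t'}}\big[\delta_0(1+t-t')n(t')+h(t')\big]dt'.$$
Multiply by $e^{\sigma_0t}$, take the supremum, and absorb the term containing $\delta_0$. ∎

### 2.3. Energy estimates

Let $w$ be bounded in $H^1$ and solve
$$w_t+(w_{xx}-\lambda w+a_\varepsilon w^m)_x=G. \tag{2.5}$$
Put $e(w)=\frac12w_x^2+\frac\lambda2w^2-\frac{a_\varepsilon}{m+1}w^{m+1}$ and $H=w_{xx}-\lambda w+a_\varepsilon w^m$. Then
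$$e(w)_t=(\tfrac12H^2-w_xH_x)_x+w_xG_x+(\lambda w-a_\varepsilon w^m)G. \tag{2.6}$$
For a weight $\chi(t,x)$ we also have
$$\begin{aligned}\frac d{dt}\int\chi w^2={}&\int(\chi_t-\lambda\chi_x+\chi_{xxx})w^2-3\int\chi_xw_x^2\\&+\frac2{m+1}\int(m\chi_xa_\varepsilon-\chi a_\varepsilon')w^{m+1}+2\int\chi wG.\end{aligned} \tag{2.7}$$

The next lemma is an energy version of the Martel–Merle monotonicity formula [MM].

**Lemma 2.3.** *Let $0<8\alpha'^2\le\sigma\le1$, let $\ell'(t)=\sigma-\lambda$, and let $\chi=(1+e^{-2\alpha'(x-\ell(t))})^{-1}$ with $\alpha'>0$. Then*
$$\frac d{dt}\int\chi\,e(w)\le\int\chi_x\Big(K|w|^{m-1}-\frac{\lambda\sigma}4\Big)(w_x^2+w^2)+K\int(|w_xG_x|+|wG|).$$

*Proof.* By (2.6), the terms of the derivative that are quadratic in $w$ add up to
$$-\frac12\int\chi_x\big[3w_{xx}^2+(3\lambda+\sigma)w_x^2+\lambda\sigma w^2\big]+\frac12\int\chi_{xxx}(w_x^2+\lambda w^2).$$
Here $\chi_{xxx}\le4\alpha'^2\chi_x\le\frac\sigma2\chi_x$. The higher order terms are at most $K\int\chi_x|w|^{m-1}(w_x^2+w^2+|ww_{xx}|)$, and Young's inequality absorbs $w_{xx}$. ∎

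The functional $F$ below is taken from [Ma1].

**Lemma 2.4.** *Let $m=3,4$ and $\|w\|_{H^1}^2\le K\varepsilon$. Assume that $w\in H^2$ and $xw\in L^2$, and set*
$$F=\int\Big(w_{xx}^2-\frac{5m}3a_\varepsilon w^{m-1}w_x^2\Big),\qquad \mathcal M=\|(x+\lambda t)w\|.$$
*Then*
$$\Big|F'-2\int w_{xx}G_{xx}\Big|\le K\varepsilon\|w\|_{H^1}\|w\|_{H^2}^2+K\int|w|^{m-2}\big(|ww_xG_x|+w_x^2|G|\big), \tag{2.8}$$
$$|(\mathcal M^2)'|\le K\mathcal M\|w_{xx}\|+K\varepsilon\|w\|_{H^1}(\mathcal M+\mathcal M^2)+2\int(x+\lambda t)^2|wG|. \tag{2.9}$$
*Both estimates also hold for (1.5), with $a\equiv1$, $\lambda=0$ and $G=0$.*

*Proof.* Let $f=a_\varepsilon w^m$. We write $\simeq$ for equality up to terms that contain $G$, contain a derivative of $a_\varepsilon$, or have degree $2m$ in $w$. Terms of the last two kinds are bounded by $K(\varepsilon\|w\|_{H^1}^{m-1}+\|w\|_{H^1}^{2m-2})\|w\|_{H^2}^2$. Integration by parts gives
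$$\frac d{dt}\int w_{xx}^2\simeq-5\int f_{ww}w_xw_{xx}^2-2\int f_{www}w_x^3w_{xx},$$
$$\frac d{dt}\int f_ww_x^2\simeq-3\int f_{ww}w_xw_{xx}^2-\int f_{www}w_x^3w_{xx}.$$
Hence $F'\simeq\frac1{12}\int f_{wwww}w_x^5=O(\|w\|_{H^1}^3\|w\|_{H^2}^2)$, which proves (2.8).

For (2.9), take $\chi=(x+\lambda t)^2$ in (2.7) and use $\int(x+\lambda t)w_x^2=-\int(x+\lambda t)ww_{xx}$. ∎

## 3. Study of the dynamical system

**Lemma 3.1.** *The solution $(C,S)$ of (1.3) is global, $C$ stays in a compact subset of $(0,\infty)$, and $C(+\infty)=c_\infty$. One has*
$$g(C)=(\lambda-\lambda_0)a(S)^{2\nu},\qquad |S(\tau)|\ge|\tau|/K-K. \tag{3.1}$$
*In the case of refraction, $S$ increases to $+\infty$. In the case of reflection, it increases to $s_*$ and then decreases to $-\infty$.*

*Proof.* The first integral follows from $g'(c)=2\theta c^{2\theta-1}(\lambda-c)$ and $p\theta=\nu\lambda_0$. On the branch $C>\lambda$ it determines $C$ as a function of $S$, equal to $1+O(e^{\gamma S})$ near $-\infty$. This defines the solution uniquely for very negative $\tau$.

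If $\sup a<a_*$, then $C-\lambda$ stays bounded away from $0$. In the other case the orbit tends to $(\lambda,s_*)$, where $C'<0$. It therefore crosses this point in finite time and returns along the branch $0<C<\lambda$. Finally, $S'\to c_\infty-\lambda\ne0$. ∎

Choose $c_{\min},c_{\max}$ with $2c_{\min}\le C\le c_{\max}/2$. By (3.1) there are small $\gamma_1,\delta_1>0$ with the following property. If
$$|c-C(\tau)|+\frac{|s-S(\tau)|}{1+|\tau|}\le\delta_1, \tag{3.2}$$
then $a',a'',a'''$ are $O(e^{-\gamma_1|\tau|})$ on the segment between $s$ and $S(\tau)$.

**Lemma 3.2.** *Let $-\infty\le\tau_0\le0$. Suppose that on $(\tau_0,\tau_1)$ the pair $(c,s)$ satisfies (3.2) and solves (1.3) up to errors $O(\varepsilon e^{-\gamma_1|\tau|})$. Suppose also that $(c-C,s-S)\to0$ as $\tau\to\tau_0$. Then the left side of (3.2) is at most $K\varepsilon$, and $|c-C|+|s-S|\le K\varepsilon e^{\gamma_1\tau/2}$ for $\tau\le0$.*

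*Proof.* The functions $D_1=|c-C|$ and $D_2=|s-S|$ satisfy
$$D_1'\le Ke^{-\gamma_1|\tau|}(D_1+D_2+\varepsilon),\qquad D_2'\le D_1+K\varepsilon e^{-\gamma_1|\tau|}.$$
For $\tau\le0$, the quantity $D=e^{-\gamma_1\tau/2}D_1+D_2$ vanishes at $\tau_0$ and satisfies $D'\le Ke^{\gamma_1\tau/2}(D+\varepsilon)$. For $\tau\ge0$, insert $D_2(\tau)\le K\varepsilon+\tau\sup_{[0,\tau]}D_1$ in the first inequality. Gronwall's lemma concludes in both cases. ∎

## 4. Description of the interaction soliton-potential

Put $\tau=\varepsilon t$ and
$$d(t)=\varepsilon e^{-\gamma_1\varepsilon|t|},\qquad \omega(t)=\min(1,e^{\gamma_1\varepsilon t}).$$

### 4.1. Modulation

Suppose that $u$ is close to a soliton in the norm $L^2_\alpha$ centered at that soliton. By (2.3) and the implicit function theorem, there are $C^1$ parameters $c,\rho$ such that, with $y=x-\rho$ and $s=\varepsilon\rho$,
$$u=a(s)^{-\nu}\big(Q_c(y)+z(t,y)\big),\qquad \langle z,Q_c\rangle=\langle z,\Gamma_c\rangle=0. \tag{4.1}$$
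Set
$$w=a(s)^{-\nu}z,\qquad \mu=\varepsilon\frac{a'}a(s),\qquad r=\rho'-c+\lambda,\qquad b=\frac{a(s+\varepsilon y)}{a(s)}-1.$$
Substitution in (1.1) gives $z_t=\mathcal A_cz-\Sigma+\mathcal N$, where
$$\Sigma=c'\Lambda Q_c-rQ_c'-\nu\mu\rho'Q_c+(bQ_c^m)_y,$$
$$\mathcal N=rz_y+\nu\mu\rho'z-\big\{(1+b)[(Q_c+z)^m-Q_c^m]-mQ_c^{m-1}z\big\}_y.$$
As a function of $(t,x)$, $w$ solves (2.5) with
$$G=-a(s)^{-\nu}\Big(\Sigma+\big\{(1+b)[(Q_c+z)^m-Q_c^m-z^m]\big\}_y\Big). \tag{4.2}$$
Every term of $G$ contains an exponentially decaying factor. We write $f=O_{loc}(h)$ when $\|e^{3\alpha|y|}\partial_y^jf\|\le Kh$ for $j\le2$.

Define
$$\Sigma_c^0=f_1\Lambda Q_c-f_2Q_c'-\nu(c-\lambda)Q_c+(yQ_c^m)',$$
where $f_1(c),f_2(c)$ are chosen so that $\Sigma^0_c\perp Q_c,\Gamma_c$. Since $\int Q_c^{m+1}=\frac{2(m+1)c}{m+3}\|Q_c\|^2$, we find $f_1=pc(c-\lambda/\lambda_0)$.

### 4.2. Stability

**Proposition 4.1.** *Let $u$ be one of the following:*

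* *the solution of (1.1) with $z(t_0)=0$ and $(c,s)(t_0)=(C,S)(\varepsilon t_0)$, for some $t_0\le0$;*
* *a solution of (1.1)–(1.2), in which case we put $t_0=-\infty$.*

*Then $u$ and (4.1) exist for all $t>t_0$, the conclusions of Lemma 3.2 hold, and*
$$\|z\|_{H^3_\alpha}+|c'|+|r|\le Kd,\qquad G=O_{loc}(d),\qquad \|w\|_{H^1}\le K\varepsilon^{1/2}\omega. \tag{4.3}$$

*Proof.* **Step 1. The start when $t_0=-\infty$.** Let $t_1$ be very negative and let $x_0\ge0$. For $t\le t_1$, apply Lemma 2.3 to $u$ with
$$G=0,\qquad \sigma=\tfrac12,\qquad \alpha'=\tfrac14,\qquad \ell(t)=(1-\lambda)t+x_0+\tfrac12(t_1-t).$$
By (1.2), $u$ is small outside a bounded neighborhood of $(1-\lambda)t$. Hence
$$\frac d{dt}\int\chi\,e(u)\le Ke^{-x_0/2-(t_1-t)/4}.$$
The integral tends to $0$ as $t\to-\infty$. Outside that neighborhood we have $e(u)\ge\frac\lambda4(u_x^2+u^2)$, so
$$\int_{x>(1-\lambda)t_1+x_0}u^2(t_1)\le Ke^{-x_0/2}.$$
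Thus $u(t,\cdot+(1-\lambda)t)$ is bounded in $L^2_{2\alpha}$ near $-\infty$. It therefore converges to $Q$ in $L^2_\alpha$, and it is bounded in $H^3_\alpha$ by Section 2.1.

It follows that (4.1) holds near $-\infty$, with $c\to1$ and $\rho-(1-\lambda)t\to0$. The function $z$ is bounded in $H^3_\alpha$ and tends to $0$ in $H^1\cap L^2_\alpha$.

**Step 2. Bootstrap.** Consider the maximal interval on which (3.2) holds and $\|z\|_{H^1}+\|z\|_{L^2_\alpha}\le\delta_1$. We reduce $\delta_1$ if necessary. The function $b$ is bounded in $W^{3,\infty}$, and Taylor's formula gives
$$|\partial_y^j(b-\mu y)|\le K\varepsilon d\,(1+y^2)e^{\gamma\varepsilon|y|}\quad(j\le3),\qquad |\mu|\le Kd.$$

Differentiating the orthogonality conditions gives
$$\langle\Sigma,\varphi\rangle=\langle\mathcal N,\varphi\rangle+c'\langle z,\partial_c\varphi\rangle,\qquad\varphi\in\{Q_c,\Gamma_c\}.$$
Since $\varphi'$ decays exponentially, the right side is $O\big((|c'|+|r|+d+\|z\|_{L^2_\alpha})\|z\|_{L^2_\alpha}\big)$. By (2.3),
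$$|c'-\mu f_1|+|r-\mu f_2|\le K(\varepsilon d+\|z\|_{L^2_\alpha}^2),\qquad \Sigma=\mu\Sigma^0_c+O_{loc}(\varepsilon d+\|z\|^2_{L^2_\alpha}). \tag{4.4}$$
With (2.1) we obtain
$$\|\mathcal N-\Sigma\|_{H^2_\alpha}\le K(\delta_1+\varepsilon)\|z\|_{H^3_\alpha}+Kd.$$
Since $|d'|\le\gamma_1\varepsilon d$, Lemma 2.2 gives $\|z\|_{H^3_\alpha}\le Kd$. When $t_0=-\infty$, we apply the lemma from a finite time and let that time tend to $-\infty$. The bounds on $c'$, $r$ and $G$ follow.

By (2.6), $|\frac d{dt}\int e(w)|\le Kd^2$. Hence
$$\tfrac\lambda4\|w\|_{H^1}^2\le\int e(w)\le K\int_{-\infty}^td^2\le K\varepsilon\omega^2.$$
Finally, (4.4) shows that Lemma 3.2 applies. All the bootstrap bounds are improved for small $\varepsilon$. ∎

**Corollary 4.2.** *Problem (1.1)–(1.2) has exactly one solution. It is a weak limit of the solutions of Proposition 4.1 as $t_0\to-\infty$.*

*Proof.* By (4.3) and Ascoli's theorem, a sequence of those solutions converges in $C_{loc}(\mathbb R,L^2_{loc})$, and their parameters converge locally uniformly. The limit is a distribution solution in $L^\infty_{loc}(H^1\cap H^3_\alpha)$. By Section 2.1 it is the solution given by the Cauchy theory. It satisfies (1.2) by (4.3) and Lemma 3.2.

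Now let $u_1,u_2$ be two solutions. By Proposition 4.1, both functions $u_i(t,\cdot+(1-\lambda)t)$ converge exponentially to $Q$ in $H^1\cap H^1_\alpha$ as $t\to-\infty$. Their difference $f$ solves
$$f_t=\mathcal A_1f+(hf)_y,\qquad \|h(t)\|_{H^1}\le K_\varepsilon e^{\gamma\varepsilon t}.$$
The operator $e^{t\mathcal A_1}:L^2_\alpha\to H^1_\alpha$ has norm at most $K(t^{-1/2}+t)$. Duhamel's formula from $-\infty$ gives
$$\sup_{t'\le t}\|f(t')\|_{H^1_\alpha}\le K_\varepsilon e^{\gamma\varepsilon t}\sup_{t'\le t}\|f(t')\|_{H^1_\alpha}.$$
So $f=0$ near $-\infty$, and hence for all time. ∎

### 4.3. The shelf

**Proposition 4.3.** *Let $m=3,4$, and let $u$ solve (1.1)–(1.2). Then $\|w_{xx}(T)\|\le K\varepsilon^{0.7}$, and*
$$\|w(t)\|_{H^2}+\|(x+\lambda t)w(t)\|\le K\varepsilon^{-1}e^{K\varepsilon^{3/2}t},\qquad t\ge0. \tag{4.5}$$
*If $w(T,x-\lambda T)=\varepsilon\widetilde W_\varepsilon(\varepsilon x)$, then $\widetilde W_\varepsilon\to W$ in $L^1\cap L^2$ as $\varepsilon\to0$.*

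*Proof.* **Step 1. The corrector.** As in [Mu1, Mu2], we solve $\mathcal A_cZ_c=\Sigma^0_c$. Let $h_c=-c^{-1}\int\Sigma^0_c$. Let $\chi_0$ be smooth, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. The function
$$-\int_y^\infty\Sigma_c^0-h_c\mathcal L_c\chi_0$$
decays exponentially. It is orthogonal to $Q_c'$ because $\Sigma^0_c\perp Q_c$. Hence $\mathcal L_cZ_c=-\int_y^\infty\Sigma^0_c$ has a solution for which $Z_c-h_c\chi_0$ and its derivatives are $O(e^{-\sqrt c|y|/2})$.

This solution satisfies
$$\langle Z_c,Q_c\rangle=-\langle\mathcal L_cZ_c,\Lambda Q_c\rangle=\langle\Sigma^0_c,\Gamma_c\rangle=0.$$
After adding a multiple of $Q_c'$, we have $P_cZ_c=Z_c$. The resulting function is smooth in $c$. From (1.3), (1.4) and the definition of $\Sigma^0_c$,
$$a(S)^{-\nu}\frac{a'}a(S)\,h_C=W(X). \tag{4.6}$$

**Step 2. Fluxes.** Let $f=z-\mu Z_c$. Then
$$f_t-\mathcal A_cf=(\mu\Sigma_c^0-\Sigma)+\mathcal N-(\mu Z_c)_t.$$
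The right side is $O(\varepsilon d)$ in $H^2_\alpha$, by (4.3) and (4.4). For the term $z^m$ we use (2.1) and $\|z\|_{H^1}^{m-1}\le K\varepsilon$. Lemma 2.2 gives $\|f\|_{H^3_\alpha}\le K\varepsilon d$, and (4.2) becomes
$$G=a(s)^{-\nu}\mu(Z_c'''-cZ_c')+O_{loc}(\varepsilon d).$$
Consequently
$$\int G=a(s)^{-\nu}\mu ch_c+O(\varepsilon d),\qquad 2\int wG=c\big(a(s)^{-\nu}\mu h_c\big)^2+O(\varepsilon d^2), \tag{4.7}$$
$$\int w_{xx}G_{xx}=O(\varepsilon d^2). \tag{4.8}$$

**Step 3. Second derivative and moment.** We prove these bounds for the solutions with finite $t_0$, whose data are in the Schwartz class, and then pass to the weak limit. For those solutions the bound on $f$ has the extra term $Kd(t_0)e^{-\sigma_0(t-t_0)}$. Its total contribution to $F$ is $O(d(t_0)^2)=O(\varepsilon^2\omega^2)$, which does not affect the bounds below.

We have $\|w_{xx}\|^2=F+O(\varepsilon^2\omega^2)$. Apart from the contribution just discussed, (2.8) and (4.8) give
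$$F'\le K\varepsilon^{3/2}\omega\,(F+K\varepsilon\omega^2)+K\varepsilon d^2.$$
Hence $\|w_{xx}\|^2\le K\varepsilon^{1.49}\omega^2$ for $t\le T$, and $\|w\|_{H^2}^2\le K\varepsilon e^{K\varepsilon^{3/2}t}$ for $t\ge0$.

The last term of (2.9) is at most $K(\varepsilon^{-1}+|t|)^2d^2$, whose integral in time is $O(\varepsilon^{-1})$. Gronwall's lemma gives (4.5), and also $\mathcal M(T)\le K\varepsilon^{-1/2}$. The latter bound reads
$$\|X\widetilde W_\varepsilon\|\le K. \tag{4.9}$$

**Step 4. The limit.** Let $\varphi\in C_c^\infty$. By (2.5) and (4.3),
$$\frac d{dt}\int w\,\varphi(\varepsilon(x+\lambda t))=\varphi(s+\lambda\tau)\int G+O(\varepsilon^2\omega).$$
By (2.7),
$$\frac d{dt}\int w^2=2\int wG+O(\varepsilon^3\omega).$$
Integrate both identities over $(-\infty,T]$. Use (4.6), (4.7), Lemma 3.2, dominated convergence and $dX=C\,d\tau$. We obtain
$$\int\widetilde W_\varepsilon\varphi\to\int W\varphi,\qquad \|\widetilde W_\varepsilon\|\to\|W\|.$$
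So the convergence is strong in $L^2$. By (4.9) it also holds in $L^1$. ∎

## 5. The modified KdV equation

For $m=3$, the function $q=v/\sqrt2$ solves $q_t+q_{xxx}+6q^2q_x=0$. We recall some classical facts [AKNS, Wa]. For real $q\in L^1$ and $\zeta=\xi+i\eta$ with $\eta\ge0$, the Zakharov–Shabat system
$$\Phi_x=U\Phi,\qquad U=\begin{pmatrix}-i\zeta&q\\-q&i\zeta\end{pmatrix}, \tag{5.1}$$
has Jost solutions $e^{-i\zeta x}\phi$ and $e^{i\zeta x}\psi$, with $\phi(-\infty)=e_1$ and $\psi(+\infty)=e_2$. Set
$$\Delta[q](\zeta)=\det(\phi,\psi)=\phi_1(+\infty).$$
These functions are analytic for $\eta>0$ and continuous for $\eta\ge0$. Moreover $\Delta(\infty)=1$ and $\Delta(-\bar\zeta)=\overline{\Delta(\zeta)}$. The nonreal zeros of $\Delta$ are the eigenvalues.

The forward flow for $\phi$ and the backward flow for $\psi$ are contractions of $\mathbb C^2$. Hence $|\phi|,|\psi|\le1$, and $\phi,\psi,\Delta$ are Lipschitz functions of $q\in L^1$, uniformly in $x$ and $\zeta$.

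Write $\tilde f=(\bar f_2,-\bar f_1)$ and $\Omega=2\zeta x+8\zeta^3t$. Along a Schwartz solution of mKdV, $\Delta$ is constant in time. The functions $e^{-i\Omega/2}\phi$ and $e^{i\Omega/2}\psi$ solve both equations of the Lax pair, whose coefficients are polynomials in $\zeta$. For real $\zeta$,
$$\phi=\Delta\tilde\psi+Be^{i\Omega}\psi,\qquad \psi=-\Delta\tilde\phi+\bar Be^{-i\Omega}\phi,\qquad |\Delta|^2+|B|^2=1, \tag{5.2}$$
where $B=B(\zeta)$ does not depend on $(t,x)$.

We call a potential *reflectionless* if it decays exponentially and $B\equiv0$. These are the multi-soliton and multi-breather profiles, including $0$. If the only zeros of $\Delta$ are two simple ones, $\zeta$ and $-\bar\zeta$, then $\sqrt2$ times such a potential is a breather of parameter $\zeta$.

Soliton resolution for generic mKdV data is proved in [CL]. We cannot check genericity for $v$, so we use the following statement instead. Its proof, in Appendix A, is inspired by Remling's theorem on reflectionless limits [Re].

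**Proposition 5.1.** *Let $q$ be an $H^1$ solution of mKdV that is a limit of Schwartz solutions in $C_{loc}([0,\infty),L^1)$. Suppose that*
$$t_n\to+\infty,\qquad x_n/t_n\to V_0\in[-\infty,\infty],\qquad q(t_n,\cdot+x_n)\rightharpoonup q_\infty\ \text{ in }H^1.$$
*Let $\mathcal Z(V_0)$ be the set of zeros $\zeta$ of $\Delta[q]$ with $V(\zeta)=V_0$.*

1. *If $q_\infty\in L^1$, then its eigenvalues are zeros of $\Delta[q]$.*
2. *If $\mathcal Z(V_0)$ has no real point, then $q_\infty$ is reflectionless. Its eigenvalues lie in $\mathcal Z(V_0)$, with no larger multiplicity. If $\mathcal Z(V_0)=\emptyset$, then $q_\infty=0$.*
3. *If in addition $x_n=V_0t_n$, then every simple zero in $\mathcal Z(V_0)$ is an eigenvalue of $q_\infty$.*

The bound $\pi/2$ in the next lemma is due to Klaus and Shaw [KS].

**Lemma 5.2.**

1. *$\Delta[q]$ has no zero if $\|q\|_{L^1}<\pi/2$. The same holds if $\|q\|_{L^1}=\pi/2$ and $q$ is positive on some $(-\infty,x_0)$ and negative on $(x_0,\infty)$.*
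2. *If $\int q_+<\pi/2$ and $\int q_-<\pi/2$, then $\Delta[q]$ has no imaginary zero.*
3. *Every zero satisfies $\eta\le\|q\|_{L^\infty}$.*

*Proof.* The ratio $f=\phi_2/\phi_1$ solves $f'=2i\zeta f-q(1+f^2)$. While it is below $\pi/2$, the angle $\vartheta=\arctan|f|$ therefore satisfies
$$\vartheta'=-q\,\frac{\operatorname{Re}f}{|f|}-\eta\sin2\vartheta\le|q|-\eta\sin2\vartheta,\qquad\vartheta(-\infty)=0. \tag{5.3}$$
At a zero of $\Delta$ the vectors $\phi$ and $\psi$ are parallel, so $\vartheta(+\infty)=\pi/2$. This proves (1) when the inequality is strict. In the case of equality, a zero would force $\vartheta=\int_{-\infty}^x|q|>0$ and $f/|f|=-\operatorname{sign}q$. That contradicts the continuity of $f$ at $x_0$.

For $\zeta=i\eta$ the function $f$ is real. The same computation keeps $\arctan f$ between $-\int q_+$ and $\int q_-$, which gives (2).

Finally, (5.1) is the eigenvalue problem for a self-adjoint operator plus a perturbation of norm $\|q\|_{L^\infty}$. This gives (3). ∎

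**Lemma 5.3** (Two distant lobes). *Given $A\in(\frac\pi4,\frac\pi2)$, $k_0>0$ and $N$, there is $\delta>0$ with the following property. Let $\Theta\in W^{1,1}(\mathbb R)$. Let $J,J'$ be intervals with $|J|=L$ and $|J'|\ge k_0L$. Assume that*
$$\|\Theta-A\mathbf 1_J\|_{L^1}\le\delta L,\qquad \int_{J'}|\Theta'|\le\delta,$$
*and that $\int|\Theta'|\le\frac{2\pi}5$ on each side of $J'$.*

*If $\|q-\Theta'\|_{L^1}\le\delta$, then $\Delta[q]$ has simple zeros $\zeta_1,\dots,\zeta_N$ in the open first quadrant. They have distinct velocities, and $\mathcal Z(V(\zeta_j))=\{\zeta_j,-\bar\zeta_j\}$.*

*Proof.* For the potential $\Theta'$, the rotation
$$\phi=\begin{pmatrix}\cos\Theta&\sin\Theta\\-\sin\Theta&\cos\Theta\end{pmatrix}Y$$
gives $Y'=2i\zeta E_\Theta Y$. Here $E_\Theta$ is the orthogonal projection onto $(-\sin\Theta,\cos\Theta)$. This flow is a contraction. Therefore $\Delta=Y_1(+\infty)$ is Lipschitz in $\Theta\in L^1$, with constant $K|\zeta|$.

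For $\Theta=A\mathbf 1_J$ the system can be solved explicitly. We obtain
$$\big|\Delta[q](\zeta)-\cos^2A-e^{2i\zeta L}\sin^2A\big|\le K\delta(1+|\zeta|L). \tag{5.4}$$
The zeros of the model function are simple, and they are given by
$$\zeta L=\pm(j-\tfrac12)\pi+i\log\tan A,\qquad j\ge1.$$
They are in the open upper half-plane because $A>\pi/4$. Their velocities are distinct for distinct $j$.

We next exclude zeros with large $\eta L$. By (5.3), $\vartheta\le\frac{2\pi}5+2\delta$ up to the right end of $J'$, so $\sin2\vartheta\ge\vartheta/K$ there. At that end, (5.3) gives $\vartheta\le\frac\pi2e^{-\eta k_0L/K}+2\delta$. Afterwards $\vartheta$ grows by at most $\frac{2\pi}5+\delta$. Thus every zero has $\eta L\le K_1$, where $K_1$ depends only on $k_0$.

The curves of bounded velocity $V(\zeta L)$ meet the strip $0\le\eta L\le K_1$ in a fixed compact set of the $\zeta L$-plane. Applying Rouché's theorem and (5.4) on that set completes the proof. ∎

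## 6. Proof of the Main Theorems

**Proof of Theorem 1.2.** Corollary 4.2 gives existence and uniqueness. By (4.3), the limits $c^+=\lim c(t)$ and $x^+=\lim(\rho(t)-(c^+-\lambda)t)$ exist. Lemmas 3.1 and 3.2 give $c^+=c_\infty+O(\varepsilon)$ and $a(s)^{-\nu}\to\kappa$.

For $t\ge T$, any power of $\varepsilon^{-1}$ is absorbed by $e^{-\gamma\varepsilon t}$ after reducing $\gamma$. Hence
$$\|w^+(t)-w(t)\|_{H^1\cap L^1}\le e^{-\gamma\varepsilon t},\qquad t\ge T. \tag{6.1}$$
With (4.3), this proves the global bound on $w^+$.

For the last estimate we may assume $-\lambda<\beta<0$. Fix $t\ge T$ and let $t_1=\delta t$, with $\delta>0$ small. Apply Lemma 2.3 to $w$ on $[t_1,t]$, with
$$\sigma=\tfrac12(\beta+\lambda),\qquad \alpha'=\min(\alpha,\sqrt{\sigma/8}),\qquad \ell(t_1)=\rho(t_1).$$
Since $|\rho(t_1)|\le K(\varepsilon^{-1}+t_1)$, we have $\ell(t)\le\beta t$ if $\delta$ is small enough.

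At time $t_1$, Hölder's inequality bounds $\int\chi\,e(w)$ by $K\|z(t_1)\|_{H^1_\alpha}^{2\alpha'/\alpha}$. Its derivative is at most $Kd^2$, because $w$ is uniformly small. Therefore
$$\|w(t)\|_{H^1(x>\beta t)}\le e^{-\gamma\varepsilon t}. \tag{6.2}$$
Together with (6.1), this proves the theorem. ∎

**Proof of Theorem 1.3.** **Step 1. The shelf leaves the medium.** Let $\tilde w(t,x)=w(t,x-\lambda t)$. On $x<-\lambda t/2$, the functions $a_\varepsilon-1$ and $a_\varepsilon'$ are $O(e^{-\gamma\varepsilon t})$. On the complement we use (6.2). Hence, for $t\ge T$,
$$\tilde w_t+(\tilde w_{xx}+\tilde w^m)_x=\tilde G,\qquad \|\tilde G(t)\|\le e^{-\gamma\varepsilon t}. \tag{6.3}$$

The same splitting in (2.7), together with (2.6), shows that $\int w^2$ and $\int e(w)$ vary by $O(\varepsilon^2)$ on $[T,\infty)$. Since $\int|w|^{m+1}\le K\varepsilon^2$, so does $\|w_x\|^2$. Proposition 4.3 gives $\|w_x(T)\|^2\le\|w(T)\|\|w_{xx}(T)\|\le K\varepsilon^{1.2}$. Thus, for $t\ge T$,
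$$\|\tilde w\|\le K\varepsilon^{0.5},\qquad\|\tilde w_x\|\le K\varepsilon^{0.6},\qquad\|\tilde w\|_{L^\infty}\le K\varepsilon^{0.55}. \tag{6.4}$$

**Step 2. Comparison with exact solutions.** Let $t_n=T+n$, and let $v_n$ solve (1.5) with $v_n(t_n)=\tilde w(t_n)$. By conservation of mass and energy, $v_n$ satisfies (6.4) for all time. By (4.5) and Lemma 2.4,
$$\|v_n(t)\|_{H^2}+\|xv_n(t)\|\le K\varepsilon^{-K}e^{K\varepsilon^{3/2}t_n},\qquad0\le t\le t_{n+1}. \tag{6.5}$$

Let $f=\tilde w-v_n$. We have
$$\int f_xv_n^{m-j}f^j=-\frac1{j+1}\int(v_n^{m-j})_xf^{j+1}.$$
Since $m\ge3$, (6.3) and (6.4) then give
$$\Big|\frac d{dt}\|f\|\Big|\le K\varepsilon^{0.55}\|\partial_xv_n\|_{L^\infty}\|f\|+\|\tilde G\|.$$
The same inequality holds for $f=v_{n+1}-v_n$, without $\tilde G$.

By (2.2), the amplification factor over an interval of length $t$ is at most $Ke^{K\varepsilon^{1.05}t}$. This growth is slower than the decay in (6.3). Hence
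$$\sup_{[t_n,t_{n+1}]}\|\tilde w-v_n\|+\sup_{[0,t_{n+1}]}\|v_{n+1}-v_n\|\le Ke^{-\gamma\varepsilon t_n/2}.$$

**Step 3. Convergence.** We interpolate with (4.5) and (6.5), using
$$\|f\|_{H^1}^2\le K\|f\|\|f\|_{H^2},\qquad\|f\|_{L^1}^2\le K\|f\|\|xf\|.$$
The last estimate of Step 2 then holds in $H^1\cap L^1$, with a smaller $\gamma$.

Summing over $n$, we see that $v_n$ converges in $C_{loc}([0,\infty),H^1\cap L^1)$ to a solution $v$ of (1.5), and that
$$\|\tilde w(t)-v(t)\|_{H^1\cap L^1}\le e^{-\gamma\varepsilon t},\qquad t\ge T.$$
The theorem follows from (6.1) and Proposition 4.3. ∎

**Proof of Theorem 1.4.** Tao [Ta] proved the following for $m=4$. If the data of a solution $v$ of (1.5) are small in $H^1\cap\dot H^{-1/6}$, then $\|v(t)-e^{-t\partial_x^3}v_+\|_{H^1}\to0$ for some $v_+\in H^1$.

Here $\|v(T)\|_{H^1}\le K\varepsilon^{1/2}$. Sobolev's inequality and Theorem 1.3 give
$$\|v(T)\|_{\dot H^{-1/6}}\le K\|v(T)\|_{L^{3/2}}=K\varepsilon^{1/3}\|W_\varepsilon\|_{L^{3/2}}\le K\varepsilon^{1/3}.$$
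So Tao's theorem applies to $v$, and Theorem 1.3 concludes. ∎

**Proof of Theorem 1.5.** Approximate $v_n(0)$ by Schwartz functions in $H^2\cap L^2(x^2dx)$. The corresponding solutions stay in the Schwartz class [Ka]. They converge in $H^1$, and their moments are bounded on compact time intervals by Lemma 2.4. They therefore converge in $L^1$. By a diagonal argument, $q=v/\sqrt2$ satisfies the hypothesis of Proposition 5.1.

In particular $\Delta[q]$ does not depend on time. By scaling and Theorem 1.3,
$$\Delta[q](\varepsilon\zeta)=\Delta[W_\varepsilon/\sqrt2](\zeta)\longrightarrow\Delta_0(\zeta)\quad\text{uniformly on }\operatorname{Im}\zeta\ge0.$$

If $\Delta_0$ has no real zero, neither has $\Delta[q]$. Proposition 5.1(2) then gives (3).

If $\Delta_0$ has no zero at all, the same proposition shows that every local limit is $0$. Weak $H^1$ convergence implies pointwise convergence, so (1) follows.

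Statement (2) follows from Hurwitz's theorem and Lemma 5.2(3). ∎

**Proof of Theorem 1.6.** For $m=3$ we have $\int Q_c=\sqrt2\pi$ for every $c$. Hence
$$W/\sqrt2=\Theta',\qquad\Theta(X)=\pi\big(1-a(S)^{-1/2}\big),\qquad a_*(\lambda)=\frac{2\lambda^{3/2}}{3\lambda-1}.$$
Put $A_0=\pi(1-2^{-1/2})$, so that $\frac\pi4<A_0<\frac{3\pi}{10}$.

If $\lambda<\tilde\lambda$, then $\Theta$ increases from $0$ to $A_0$. If $\lambda>\tilde\lambda$, it increases from $0$ to $A_*=\pi(1-a_*^{-1/2})<A_0$ and then decreases to $0$.

(1) In both cases $\int(\Theta')_\pm\le A_0$. By Lemma 5.2(2) and Theorem 1.3, $\Delta[q]$ has no imaginary zero. The potentials $\pm Q_c/\sqrt2$ have the eigenvalue $i\sqrt c/2$. Proposition 5.1(1) shows that they are not local limits.

(2) For $\lambda<\tilde\lambda$ we have $\|\Theta'\|_{L^1}=A_0<\pi/2$. For $\lambda\ge\frac49$ we have $a_*\le a_*(\frac49)=\frac{16}9$, so $\|\Theta'\|_{L^1}=2A_*\le\pi/2$. Apply Lemma 5.2(1) and Theorem 1.5(1).

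For (3) and (4), it is enough to check the hypotheses of Lemma 5.3 on $\Theta$. The lemma then applies to $W_\varepsilon/\sqrt2$ for small $\varepsilon$. By Proposition 5.1(2)–(3), each local limit along the $j$-th ray is reflectionless, and its eigenvalues are exactly one simple pair. It is therefore a breather.

(3) Let $\lambda\downarrow\tilde\lambda$, so that $s_*\to+\infty$. Let $J$ be the interval of values of $X$ on which $S\ge0$. Its length $L$ tends to infinity.

For fixed $s_0\ge0$, (3.1) bounds $|C-\lambda|$ from below on $\{S\le s_0\}$, uniformly in $\lambda$. So the integral of $\Theta$ outside $J$ stays bounded, and so does the length of $\{0\le S\le s_0\}$. On the rest of $J$ we have $|\Theta-A_0|\le Ke^{-\gamma s_0}$.

Since $s_0$ is arbitrary, $\|\Theta-A_0\mathbf 1_J\|_{L^1}=o(L)$. On the middle third $J'$ of $J$, the function $\Theta$ tends to $A_0$ uniformly. It is unimodal, so $\int_{J'}|\Theta'|\to0$, and $\int|\Theta'|\to A_0<\frac{2\pi}5$ on each side of $J'$. Lemma 5.3 applies with $A=A_0$.

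(4) Now $\frac{16}9<a_*<2$. Choose $a_1\in(\frac{16}9,a_*)$ and, for large $D$, let
$$a(s)=1+\frac{a_1-1}{1+e^{-s}}+\frac{2-a_1}{1+e^{D-s}}.$$
This medium satisfies (H). It also satisfies (M), since $|a''|+|a'''|\le Ka'$. Put $A=\pi(1-a_1^{-1/2})>\frac\pi4$.

As $D\to\infty$, we have $s_*=D+O(1)$ and $a'(s_*)\ge1/K$. The turn therefore takes a bounded time, and elsewhere $|C-\lambda|\ge1/K$. With $J$ as in (3), it follows that $L$ is comparable to $D$ and that $\|\Theta-A\mathbf 1_J\|_{L^1}\le K$.

Let $J'$ correspond to the first passage of $S$ from $D/3$ to $2D/3$. Then $|J'|\ge L/K$ and $\int_{J'}|\Theta'|\to0$. On the two sides of $J'$, the integral of $|\Theta'|$ tends to $A$ and to $2A_*-A$. Both are less than $\frac{7\pi}{20}$. Lemma 5.3 applies when $D$ is large. ∎

## Appendix A. Proof of Proposition 5.1

Write $\Delta=\Delta[q]$. The conservation of $\Delta$ and the relations (5.2) hold for $q$, by continuity in $L^1$.

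**Step 1. Limits of the Jost functions.** Let $\phi_n,\psi_n,\Omega_n$ be the values of $\phi,\psi,\Omega$ at $(t_n,x_n+x)$. By Montel's and Ascoli's theorems, along a subsequence $(\phi_n,\psi_n)\to(\phi_\infty,\psi_\infty)$ locally uniformly for $x\in\mathbb R$ and $\eta>0$. For fixed $x$, the boundary values converge weak-$*$ in $L^\infty(d\xi)$.

The functions $\Phi=e^{-i\zeta x}\phi_\infty$ and $\Psi=e^{i\zeta x}\psi_\infty$ solve (5.1) with potential $q_\infty$. They satisfy
$$|\Phi|\le e^{\eta x},\qquad|\Psi|\le e^{-\eta x},\qquad\det(\Phi,\Psi)=\Delta. \tag{A.1}$$
If $q_\infty\in L^1$, they are multiples of its Jost solutions. This proves (1).

From now on, $\mathcal Z=\mathcal Z(V_0)$ has no real point. In particular it is finite. Let
$$\Pi(x,\zeta)=\Delta^{-1}\,\Phi\,\det(\cdot,\Psi)$$
be the projection onto $\Phi$ along $\Psi$. It is meromorphic in $\zeta$ and solves $\Pi_x=[U,\Pi]$, where $U$ now has potential $q_\infty$.

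**Step 2. $\Pi$ is Hermitian on the real axis.** For real $\xi$ we have $\partial_\xi\Omega_n=2(x_n+x-V(\xi)t_n)$. Let $h\in C_c^\infty(\{\xi:V(\xi)<V_0\})$. On its support, $\partial_\xi\Omega_n\ge t_n/K$ and $|\partial_\xi^2\Omega_n|\le Kt_n$. One integration by parts gives
$$\Big|\int(\xi+i)h\,e^{i\Omega_n+ik\xi}d\xi\Big|\le\frac K{t_n+k},\qquad k\ge0.$$

The functions $\psi_n/(\xi+i)$ are bounded in $L^2$ and contain only frequencies $k\ge0$. Hence $\int he^{i\Omega_n}\psi_n\to0$. By density, the same holds for any $h\in L^1(\{V(\xi)<V_0\})$.

Passing to the limit in (5.2), we get $\phi_\infty=\Delta\tilde\psi_\infty$ almost everywhere on $\{V(\xi)<V_0\}$. In the same way, the second relation gives $\psi_\infty=-\Delta\tilde\phi_\infty$ on $\{V(\xi)>V_0\}$. In both cases $\phi_\infty\perp\psi_\infty$ in $\mathbb C^2$. So $\Pi=\Pi^*$ almost everywhere on $\mathbb R$.

**Step 3. Zeros with other velocities are removable.** Let $\operatorname{Im}\zeta_0\ge0$ and $V(\zeta_0)<V_0$. Let $\mathcal D$ be the intersection of $\{\eta\ge0\}$ with a small closed disc centered at $\zeta_0$. We require that $V<V_0$ on $\mathcal D$ and that $\Delta\ne0$ on the closed circular part of $\partial\mathcal D$. This is possible because the real zeros of $\Delta$ form a null set and the other zeros are countable.

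Choose $x_0$ so large that $|\psi_2(0,x_0,\zeta)|\ge\frac12$ for all $\zeta$. Define
$$k(\zeta)=e^{-2i\zeta x_0}\frac{\phi_2}{\psi_2}(0,x_0,\zeta),\qquad \Xi=\frac{\phi-ke^{i\Omega}\psi}{\Delta}.$$

Suppose first that $q$ is a Schwartz solution. At $(0,x_0)$ we have $\Xi=e_1/\psi_2$, and $e^{-i\Omega/2}\Xi$ solves the Lax pair. So at every $(t,x)$, the function $\Xi$ is analytic for $\eta>0$ and continuous for $\eta\ge0$.

On the real axis, (5.2) gives $|k-B|\le2|\Delta|$, and hence $|\Xi|\le3$. In general,
$$|e^{i\Omega}|=e^{-2\eta(x-V(\zeta)t)}.$$
Thus, when $x\ge t\max_{\mathcal D}V$, the function $\Xi$ is also uniformly bounded on the circular part of $\partial\mathcal D$. For such $(t,x)$ the maximum principle gives
$$|\phi-ke^{i\Omega}\psi|\le K_{\mathcal D}|\Delta|\quad\text{on }\mathcal D. \tag{A.2}$$
Also, for all $(t,x)$,
$$\phi=ke^{i\Omega}\psi\quad\text{at each nonreal zero of }\Delta. \tag{A.3}$$

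The choices of $x_0$ and $K_{\mathcal D}$ can be made uniformly along a sequence converging in $L^1$. So (A.2) holds for our $q$, and so does (A.3), by Hurwitz's theorem.

Letting $n\to\infty$ in (A.2), we obtain $|\phi_\infty|\le K_{\mathcal D}|\Delta|$ in the interior of $\mathcal D$. Hence $\Pi$ is bounded there. If instead $V(\zeta_0)>V_0$, we exchange the roles of $\phi$ and $\psi$ and take $x_0$ very negative. This gives $|\psi_\infty|\le K_{\mathcal D}|\Delta|$.

**Step 4. Identification of $q_\infty$.** By Step 3, $\Pi$ is bounded near every point outside $\mathcal Z$. It is also bounded near infinity, since $\Delta\to1$. By Step 2 and Schwarz reflection, $\Pi$ is a rational function of $\zeta$, with poles in $\mathcal Z\cup\overline{\mathcal Z}$.

Insert the expansion $\Pi=\Pi_0+\zeta^{-1}\Pi_1+\cdots$ in $\Pi_x=[U,\Pi]$. The terms of order $\zeta$ show that $\Pi_0$ is diagonal. It is a projection of rank one, so it is constant in $x$. The terms of order $1$ then give
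$$|q_\infty|=2|(\Pi_1)_{12}|. \tag{A.4}$$
In particular, $q_\infty=0$ if $\mathcal Z$ is empty.

Near a pole $\zeta_j\in\mathcal Z$, divide $\Phi$ and $\Psi$ by powers of $\zeta-\zeta_j$ so that they do not vanish there. Let $Y$ be a solution of (5.1), analytic in $\zeta$, with $\det(Y,\Psi)=1$. Write $\Phi=k_1\Psi+k_2Y$, where $k_1,k_2$ are analytic and independent of $x$. Then
$$\Pi=\frac{k_1}{k_2}\Psi\det(\cdot,\Psi)+Y\det(\cdot,\Psi),$$
and the last term is analytic. By (A.1) and Cauchy's formula, the principal part of $\Pi$ at $\zeta_j$ decays exponentially as $x\to+\infty$. The symmetric argument applies as $x\to-\infty$.

It follows from (A.4) that $q_\infty$ decays exponentially. Moreover $\Pi(x,\xi)\to\Pi_0$ at both ends of the line. Hence the scattering matrix of $q_\infty$ commutes with $\Pi_0$, which means that $q_\infty$ is reflectionless.

Finally, $\Pi$ is also the projection formed from the Jost solutions of $q_\infty$, and these never vanish. So its poles in the upper half-plane are exactly the zeros of $\Delta[q_\infty]$, with the same orders. This proves (2).

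**Step 5. Persistence of simple zeros.** Let $\zeta_0\in\mathcal Z$ be simple, and let $x_n=V_0t_n$. At $\zeta=\zeta_0$ and $x=0$ we have $|e^{i\Omega_n}|=1$. By (A.3), $k(\zeta_0)\ne0$ and $|\phi_\infty|=|k(\zeta_0)||\psi_\infty|$ at this point.

If both vectors vanished, then $\Delta=\det(\phi_\infty,\psi_\infty)$ would have a double zero. So neither vanishes, and $\Pi$ has a pole at $\zeta_0$. This proves (3). ∎
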